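\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermodynamics of rotating and charged horizons from an interacting dual gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A duality which exchanges energy and entropy maps the Schwarzschild black hole to an ideal one dimensional Bose gas. Its known extension to spherically symmetric horizons forces the energy to be $2TS$ and, in general, does not preserve the first law. We remove this restriction, as well as that of spherical symmetry. We prove that every non-extremal Kerr-Newman black hole with cosmological constant $\Lambda\geq0$ is dual to a one dimensional Bose gas whose particles have a width proportional to their energy. At given angular velocity, electric potential and $\Lambda$, a single Hamiltonian reproduces the thermodynamics of macroscopic black holes at all temperatures. For the Kerr black hole it is the $T\bar T$ deformation of the Schwarzschild gas, with coupling $\Omega^2/\pi$. No ideal Bose gas can do this in the presence of rotation or of $\Lambda>0$. We also obtain a necessary and sufficient condition for a more general family of horizons to have a dual of this kind.
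\end{abstract}

\maketitle

Horizons obey laws which have the same form as those of thermodynamics \cite{laws,gh} (for a review, see ref.~\cite{review}), and it is natural to ask whether some ordinary quantum system has the same equation of state. The immediate obstacle is that the most familiar black holes have negative specific heat. Gas models which identify the entropy of the horizon with that of the gas work for anti-de Sitter black holes and black branes \cite{dashusain,asv}. For the Schwarzschild black hole, however, an ideal Bose gas has to be continued to a negative number of dimensions, and the extension of that description to charged and rotating black holes was left open \cite{av}.

Bal\'azs and Szapudi \cite{bs} proposed a way around this obstacle. The relation $dE=TdS$ keeps its form if one introduces a dual energy, entropy and temperature by
\begin{equation}
E_d=S,\qquad S_d=E,\qquad T_d=1/T, \label{duality}
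\end{equation}
while the specific heat changes sign. The Schwarzschild black hole then becomes a massless ideal gas in one dimension. They suggested that charge and rotation could be included, but did not construct the corresponding systems. Sarkar and Padmanabhan \cite{sp} applied the same gas to a static, spherically symmetric horizon with $|g_{tt}|=1/|g_{rr}|=f(r)$. They found that the matching is possible only if $E$ is the Komar energy, which satisfies $S=E/2T$ \cite{paddy04}. This relation has since been interpreted as a law of equipartition \cite{paddy09} and extended to stationary black holes \cite{bm,ms}. These later works do not provide a dual system, and we know of none for a rotating horizon.

There is a difficulty even in the static case. In ref.~\cite{sp} the number of species times the length of the box has to equal $3[rf'(r)]^2/4\pi^2$, evaluated at the horizon. In general this varies from one black hole to the next; for the Schwarzschild-de Sitter metric, $rf'=1-\Lambda r^2$. Neighbouring black holes are then mapped to \textit{different} gases, and the first law of a gas does not imply the first law of the horizon. The authors of ref.~\cite{sp} themselves point out that their energy fails to satisfy $dE=TdS$ for a black hole of fixed charge.

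We shall show that this difficulty comes from taking the gas to be ideal. If the particles have a width proportional to their energy, one fixed system describes an entire family of horizons, with the energy that actually enters the first law. We first count the states of such a gas and determine which families it can describe. The answer depends on the positivity of a certain density of states. We then prove this positivity for all Kerr-Newman-de Sitter black holes, which is our main result.

Consider a family of stationary horizons obeying $dM=TdS+\Omega\,dJ+\Phi\,dQ$, in units with $\hbar=c=G=1$. We treat $\Omega$, $\Phi$ and $\Lambda$ as external parameters. The appropriate energy and free energy are then
\begin{equation}
E=M-\Omega J-\Phi Q,\qquad F=E-TS,\qquad dE=TdS-J\,d\Omega-Q\,d\Phi. \label{first}
\end{equation}
The function $E(S,\Omega,\Phi)$ contains all the thermodynamics, since $T$, $J$, $Q$ and hence $M$ follow by differentiation. Primes on $E$ denote derivatives with respect to $S$.

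Let $N_L(U)$ be the number of states with energy at most $U$ of a quantum system of size $L$, whose Hamiltonian may depend on the external parameters but not on $S$. We call this system \textit{dual} to the family on an interval of $S$ if, throughout that interval,
\begin{equation}
\lim_{L\to\infty}\frac1L\ln N_L(LS)=E(S). \label{def}
\end{equation}
This is Eq.~(\ref{duality}) per unit length, and it implies the first law. The limit is also that of a macroscopic black hole. Rescaling all lengths of a solution by $L$ takes $(S,E,\Omega,\Lambda)$ to $(L^2S,LE,\Omega/L,\Lambda/L^2)$. After the Hamiltonian is multiplied by $L$, Eq.~(\ref{def}) says that the dual entropy at the energy $L^2S$ is $LE\,[1+o(1)]$.

One restriction follows at once. If the system is additive, in the sense that $N_{2L}(U_1+U_2+o(L))\geq N_L(U_1)N_L(U_2)$, then $E(S)$ must be concave. A horizon with positive specific heat therefore has no additive dual. This is why we fix the potentials. At fixed charges the specific heat is positive near extremality \cite{davies}; for the Reissner-Nordstr\"om black hole this happens when $r^2<3Q^2$.

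We now define the gas. Take bosons with zero chemical potential and a one-particle density of states $\rho(\epsilon)\geq0$ per unit length, such that $P(\epsilon)=\int_0^\epsilon\rho$ is strictly increasing. In other words, the dispersion relation is $|p|=\pi P(\epsilon)$. A configuration is a finite unordered list of positive integers $n_j$. Without interaction, its energy in a box of length $\ell$ is $U_0(\ell)=\sum_jP^{-1}(n_j/\ell)$, where $P^{-1}=\infty$ beyond the range of $P$. Let each particle now occupy a length equal to $k$ times its energy, with $k\geq0$. The energy of the configuration in a box of length $L$ is defined to be the smallest solution, with $L-kU>0$, of
\begin{equation}
U=U_0(L-kU). \label{flow}
\end{equation}
The configurations for which a solution exists form an orthonormal basis of the Hilbert space, and the Hamiltonian is diagonal in this basis.

The interaction in Eq.~(\ref{flow}) is well known. It is the equation for the levels of a $T\bar T$ deformed system \cite{zam,sz,cnst}. On a circle, at zero total momentum, it follows for any dispersion relation from the Bethe equations with a two-body phase proportional to $p_1\epsilon_2-p_2\epsilon_1$ \cite{frolov}. Its interpretation as a width is due to refs.~\cite{cd,jiang}. The omission of levels which cease to be real follows ref.~\cite{mmv}, where the deformation describes a BTZ black hole in a cavity, without any exchange of energy and entropy.

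Let us count the states, beginning with the standard argument for $k=0$. We assume that
\begin{equation}
W(b)=-\int_0^\infty d\epsilon\,\rho(\epsilon)\ln\left(1-e^{-b\epsilon}\right) \label{W}
\end{equation}
is finite for $b$ greater than some $b_0$. For such $b$ the partition function satisfies $\ell^{-1}\ln Z_\ell(b)\to W(b)$, because the left hand side is a Riemann sum of a monotonic integrable function. Put
\begin{equation}
z=-\frac{dW}{db},\qquad s_0(z)=W+bz. \label{s0}
\end{equation}
Both $z$ and $s_0$ decrease to zero as $b\to\infty$. The number of states of the free gas obeys $N^0_\ell(\ell z)\leq e^{b\ell z}Z_\ell(b)$.

For a lower bound, use the canonical ensemble at $\tilde b>b$, with the corresponding $\tilde z<z$, and let $0<\xi<z-\tilde z$. The probability that $\pm(U_0/\ell-\tilde z)>\xi$ is at most
\[
\exp\ell\left[W(\tilde b\mp\theta)-W(\tilde b)\mp\theta\tilde z-\theta\xi+o(1)\right],
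\]
which tends to zero if $\theta>0$ is small. For large $\ell$ the window $|U_0/\ell-\tilde z|\leq\xi$ therefore contains at least $\frac12Z_\ell(\tilde b)e^{\tilde b\ell(\tilde z-\xi)}$ states. Letting $\xi\to0$ and $\tilde b\to b$, we get $\ell^{-1}\ln N_\ell^0(\ell z)\to s_0(z)$.

For $k>0$, continuity shows that a configuration has energy at most $U$ if and only if $U_0(L-kU')\leq U'$ for some $U'\leq U$. Since $U_0$ decreases with the length, we have, for any positive integer $I$ and $\sigma_i=iS/I$,
\begin{equation}
N^0_{L(1-kS)}(LS)\;\leq\;N_L(LS)\;\leq\;\sum_{i=1}^I N^0_{L(1-k\sigma_{i-1})}(L\sigma_i).
\end{equation}
We let $L\to\infty$ and then $I\to\infty$, and use the fact that $N_L$ is non-decreasing. Whenever $S/(1-kS)$ lies in the range of $z$, this gives
\begin{equation}
\lim_{L\to\infty}\frac1L\ln N_L(LS)=\max_{\sigma\leq S}s(\sigma),\qquad
s(S)=(1-kS)\,s_0\!\left(\frac{S}{1-kS}\right). \label{count}
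\end{equation}
By Eq.~(\ref{s0}), $s=(1-kS)W+bS$, and this expression is stationary in $b$. Hence
\begin{equation}
\frac{ds}{dS}=b-kW,\qquad s-S\frac{ds}{dS}=W. \label{ds}
\end{equation}

We can now ask which horizons are described by such a gas. Suppose that
\begin{equation}
E=\sqrt S\,h(S),\qquad h(S)=h_0-\sum_{n\geq1}g_nS^n\quad\text{near }S=0,\qquad h_0>0, \label{class}
\end{equation}
where $h$ is real analytic on $[0,S_1)$, and that $E'>0$ and $E''<0$ on $(0,S_1)$. Then $F>0$. Fix a coupling $0\leq k\leq1/S_1$. Comparison with Eq.~(\ref{ds}) shows that $s=E$ requires
\begin{equation}
b=T+kF,\qquad W(b)=F. \label{match}
\end{equation}
Conversely, since $dF/dS=-SE''$, these equations give
\begin{equation}
\frac{db}{dS}=(1-kS)E''<0,\qquad -\frac{dW}{db}=\frac{S}{1-kS},\qquad (1-kS)W+bS=E. \label{db}
\end{equation}
So Eq.~(\ref{match}) defines a function $W(b)$ which is analytic for all real $b>b_1$, where $b_1\geq0$ is the limit of $b$ as $S\to S_1$. Any gas with this $W$ has $s=E$.

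Both $F$ and $1/b$ are odd analytic functions of $\sqrt S$ with a simple zero at the origin. Therefore $W=\sum_{n\geq0}w_nb^{-2n-1}$ for large $b$, and $S/(1-kS)=\sum(2n+1)w_nb^{-2n-2}$. Lagrange inversion, applied to $S$ as a function of $b^{-2}$, gives
\begin{equation}
w_n=\frac{1}{(n+1)(2n+1)}\,[S^n]\,\frac{(Sb^2)^{n+1}}{(1-kS)^2}, \label{wn}
\end{equation}
where $[S^n]$ denotes the coefficient of $S^n$. A term $\epsilon^{2n}$ in $\rho$ contributes $(2n)!\,\zeta(2n+2)\,b^{-2n-1}$ to Eq.~(\ref{W}). For large $b$, the required $W$ is thus produced by the entire function of exponential type
\begin{equation}
\rho_k(\epsilon)=\sum_{n\geq0}\frac{w_n\,\epsilon^{2n}}{(2n)!\,\zeta(2n+2)}. \label{rho}
\end{equation}

Suppose that a dual gas with coupling $k$ exists. As $E$ is strictly increasing, Eq.~(\ref{count}) forces $s=E$ for small $S$, so that Eq.~(\ref{match}) holds for large $b$. In terms of the Laplace transform $\hat\rho$, Eq.~(\ref{W}) reads $W(b)=\sum_j\hat\rho(jb)/j$. M\"obius inversion, used for such problems in ref.~\cite{chen}, gives $\hat\rho(b)=\sum_j\mu(j)W(jb)/j$; the sums converge absolutely because $W=O(1/b)$. Hence $\rho=\rho_k$, and $\rho_k$ must be non-negative.

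Suppose next that $\rho_k\geq0$. Then Eq.~(\ref{W}) is the Laplace transform of a positive measure. Such a transform is singular at the real point of its axis of convergence (Landau's theorem; see ref.~\cite{widder}). Since the function defined by Eq.~(\ref{match}) has no singularity for real $b>b_1$, the integral converges and equals $F$ for all $b>b_1$. Equations (\ref{count}) and (\ref{db}) now give Eq.~(\ref{def}) for every $S<S_1$. We conclude that \textit{the family is dual on $(0,S_1)$ to a gas with coupling $k$ if and only if $\rho_k(\epsilon)\geq0$ for all $\epsilon>0$, and the gas is then unique.}

The sign of $\rho_k$ can often be decided without computing it. Write
\begin{equation}
-S^{3/2}E''=\sum_{n\geq0}A_nS^n,\qquad A_0=\frac{h_0}{4},\qquad A_n=\left(n^2-\frac14\right)g_n\quad(n\geq1).
\end{equation}
We integrate the first of Eqs.~(\ref{db}). There is no constant of integration, since $b$ is odd in $\sqrt S$, and so
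\begin{equation}
\sqrt S\,b=2A_0+2\sum_{n\geq1}\frac{kA_{n-1}-A_n}{2n-1}\,S^n. \label{bseries}
\end{equation}
If $A_n\leq kA_{n-1}$ for all $n\geq1$, every series in Eq.~(\ref{wn}) has non-negative coefficients, and $\rho_k>0$. Thus \textit{a dual gas exists whenever}
\begin{equation}
3g_1\leq kh_0\qquad\text{\textit{and}}\qquad(2n+1)\,g_n\leq(2n-3)\,k\,g_{n-1}\quad\text{\textit{for all }}n\geq2. \label{test}
\end{equation}

Let us apply this to the Kerr-Newman-de Sitter metric with $\Lambda\geq0$ and parameters $m,a,q$. Its horizons are the zeros of $\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2mr+q^2$. With $\Xi=1+\Lambda a^2/3$, the first law is obeyed by \cite{cck,sekiwa,hajian}
\begin{align}
&M=\frac{m}{\Xi^2},\qquad J=aM,\qquad Q=\frac q\Xi,\qquad S=\frac{\pi(r^2+a^2)}{\Xi},\nonumber\\
&T=\frac{\partial_r\Delta}{4\pi(r^2+a^2)},\qquad \Omega=\frac{a(1-\Lambda r^2/3)}{r^2+a^2},\qquad \Phi=\frac{qr}{r^2+a^2}. \label{knds}
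\end{align}
A non-extremal black hole horizon is a zero with $r>0$ and $\partial_r\Delta>0$. There
\[
0<r\,\partial_r\Delta-\Delta=r^2-a^2-q^2-\Lambda r^2(r^2+a^2/3),
\]
so that $\Lambda r^2<1$, $q^2<r^2$ and $\Phi^2<1$. Define
\begin{equation}
\lambda=\frac{\Lambda}{3\pi},\qquad \delta=\frac{\Omega^2}{\pi},\qquad \nu=\lambda+\delta,\qquad \phi=\Phi^2.
\end{equation}
From Eq.~(\ref{knds}) we have $1-\lambda S=(1-\Lambda r^2/3)/\Xi>0$ and, using $\Delta=0$,
\begin{equation}
S=\pi r^2+\pi a^2(1-\lambda S),\quad \Omega=\frac{\pi a(1-\lambda S)}{S},\quad \Phi=\frac{\pi Qr}{S},\quad 2\pi Mr=S(1-\lambda S)+\pi Q^2. \label{ids}
\end{equation}
The first two relations give $\pi r^2=S(1-\nu S)/(1-\lambda S)$, so that $\nu S<1$, and also $M-\Omega J=\pi Mr^2/S$. The last two then give $E=r(1-\lambda S)/2-\phi S/(2\pi r)$. Eliminating $r$,
\begin{equation}
E=\sqrt{\frac{S}{4\pi}}\;\left(R_+-\phi R_-\right),\qquad R_\pm=(1-\lambda S)^{1/2}(1-\nu S)^{\pm1/2}. \label{E}
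\end{equation}

To find the coefficients $g_n$, we apply Cauchy's formula in the variable $1/S$, in which $R_\pm$ have the cut $[\lambda,\nu]$. With $x=\lambda+\delta\,t$,
\begin{equation}
R_+=1-\frac{\lambda+\nu}{2}S-\frac{\delta^2S^2}{\pi}\int_0^1\frac{\sqrt{t(1-t)}\,dt}{1-xS},\qquad
R_-=1+\frac{\delta\,S}{\pi}\int_0^1\sqrt{\frac{t}{1-t}}\,\frac{dt}{1-xS}.
\end{equation}
We omit a common factor $1/\sqrt{4\pi}$, which drops out of Eq.~(\ref{test}), and put $\tau=\lambda+\nu$. Then
\begin{equation}
h_0=1-\phi,\qquad g_1=\frac{\tau+\phi\delta}{2},\qquad g_2=\frac{\delta\,[\delta+\phi(2\tau+\delta)]}{8},\qquad g_n=\int x^{n-2}\,d\omega\quad(n\geq2), \label{gn}
\end{equation}
where $\omega$ is the non-negative measure on $0<t<1$ given by
\begin{equation}
d\omega=\frac{\delta}{\pi}\left[\delta\sqrt{t(1-t)}+\phi\,x\sqrt{\frac{t}{1-t}}\;\right]dt. \label{omega}
\end{equation}
All the $g_n$ are non-negative, and so $E''<0$ on $0<S<1/\nu$.

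If $\nu=0$, all the $g_n$ vanish and Eq.~(\ref{test}) holds with $k=0$ and $S_1=\infty$. Let therefore $\nu>0$. For $\phi=0$ the temperature vanishes at the first maximum of $S(1-\lambda S)(1-\nu S)$. A positive $\phi$ lowers $T$ at each $S$, because $\sqrt S\,R_-$ is increasing. So $T$ decreases from $+\infty$ to a zero at some $S_*$, with
\begin{equation}
\frac{1}{S_*}\;\geq\;\lambda+\nu+\sqrt{\lambda^2-\lambda\nu+\nu^2}\;\geq\;2\nu+\frac\lambda2. \label{kbound}
\end{equation}
Equations (\ref{ids}) can be solved for $r,a,Q,M$ at each $S<S_*$. The non-extremal black holes with the given $\Omega,\Phi,\Lambda$ are thus exactly those with $0<S<S_*$, and the end point is the extremal or Nariai limit. We choose
\begin{equation}
S_1=S_*,\qquad k=1/S_*,
\end{equation}
and verify Eq.~(\ref{test}) in four steps.

(i) The condition $T(S_*)=0$ reads $h_0=\sum_{n\geq1}(2n+1)g_nS_*^n$. Keeping only the first term gives $3g_1\leq kh_0$.

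(ii) For $n=2$ we need $5g_2\leq kg_1$. By (i) it is enough that $5h_0g_2\leq3g_1^2$. Since $\delta\leq\tau$,
\[
5h_0g_2=\frac58\left[(1-\phi^2)\delta^2+2\phi(1-\phi)\tau\delta\right]\leq\frac58\left(\tau^2+2\phi\tau\delta\right)\leq\frac34(\tau+\phi\delta)^2=3g_1^2.
\]

(iii) For $n=3$ we need $7g_3\leq3kg_2$, which is trivial if $\delta=0$. Otherwise $g_3/g_2$ is the mean of $x$ with respect to $\omega$. The first term of Eq.~(\ref{omega}) has mean $\lambda+\delta/2$. With the weight $\sqrt{t/(1-t)}$, the means of $t$ and $t^2$ are $3/4$ and $5/8$. The second term therefore has mean
\[
\frac{\lambda^2+\frac32\lambda\delta+\frac58\delta^2}{\lambda+\frac34\delta}\leq\lambda+\frac56\delta=\frac{\lambda+5\nu}{6}.
\]
Hence $7g_3/g_2\leq(7\lambda+35\nu)/6$, whereas $3k\geq(9\lambda+36\nu)/6$ by Eq.~(\ref{kbound}).

(iv) For $n\geq4$ we have $g_n\leq\nu g_{n-1}$, because $x\leq\nu$. The inequality follows from $2n+1\leq2(2n-3)$ and $2\nu\leq k$.

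This proves our main result. \textit{For every $\Lambda\geq0$, every $\Omega$ and every $\Phi^2<1$, the gas defined by Eqs.~(\ref{flow}), (\ref{wn}) and (\ref{rho}), with $k=1/S_*$ (or $k=0$ if $\nu=0$), has a strictly positive density of states. It is dual, in the sense of Eq.~(\ref{def}), to all the non-extremal Kerr-Newman-de Sitter black holes with these parameters.} Every non-extremal black hole of the family is included, and no expansion in the spin, the charge or $\Lambda$ has been made.

The interaction cannot be dispensed with. Under the duality, $F(T)$ is the logarithm of the dual partition function per unit size, at the inverse temperature $T$. For an ideal Bose gas this is the Laplace transform of a positive measure, whatever the dimension, the dispersion relation and the (fixed) fugacity. Now let $\nu>0$, and follow Eq.~(\ref{E}) over $0<S<1/\nu$ if $\delta>0$, or over all $S>0$ if $\delta=0$. We have $E''<0$ throughout, and $E'$ runs from $+\infty$ to $-\infty$. So $F(T)$ is analytic on the whole real axis, and by Landau's theorem it would be entire. But $F$ is algebraic, and an entire algebraic function is a polynomial. This is impossible, since $F$ is positive and tends to zero as $T\to+\infty$. Therefore \textit{no ideal Bose gas is dual to these black holes if $\Omega\neq0$ or $\Lambda>0$.}

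Let us look at some special cases. For the Reissner-Nordstr\"om black hole, $k=0$ and $\rho=3(1-\Phi^2)^2/8\pi^3$ is constant. At $\Phi=0$ this is the gas of ref.~\cite{bs}. For $\Phi\neq0$ the energy $E=M-\Phi Q=\sqrt{M^2-Q^2}$ is the one found in ref.~\cite{sp}. We see that it does satisfy the first law, provided the potential is held fixed.

For the Kerr black hole, Eq.~(\ref{E}) becomes
\begin{equation}
E=\sqrt{\frac{S}{4\pi}\left(1-\frac{\Omega^2S}{\pi}\right)},\qquad S_*=\frac{\pi}{2\Omega^2}.
\end{equation}
Here the smaller coupling $k=\Omega^2/\pi$ gives a simpler dual, because $E$ then has the form in Eq.~(\ref{count}) with $s_0=\sqrt{z/4\pi}$. That is, $\rho=3/8\pi^3$, just as without rotation. Hence \textit{the Kerr black hole is dual to the $T\bar T$ deformation of the Schwarzschild gas, with coupling $\Omega^2/\pi$.} The spectrum is
\begin{equation}
U=\frac{\pi}{2\Omega^2}\left(L-\sqrt{L^2-\frac{32\pi^2}{3}\,\Omega^2\mathcal N}\right),\qquad\mathcal N=\sum_jn_j, \label{kerr}
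\end{equation}
and the degeneracy is the number of partitions $p(\mathcal N)$. The levels cease to be real at $U/L=S_*$. The familiar cutoff of the deformed spectrum is thus precisely the extremality bound.

For the Reissner-Nordstr\"om-de Sitter black hole, $E=\sqrt{S/4\pi}\,(1-\phi-\lambda S)$ and $k=3\lambda/(1-\phi)$. Equation (\ref{bseries}) reduces to $\sqrt S\,b=\sqrt{w_0}\,(1+k^2S^2/3)$ with $w_0=(1-\phi)^2/16\pi$, and
\begin{equation}
w_n=\frac{w_0^{n+1}k^n}{(n+1)(2n+1)}\sum_{0\leq j\leq n/2}\frac{n-2j+1}{3^j}\binom{2n+2}{j}.
\end{equation}
The same expression for $E$ holds in anti-de Sitter space, where $\lambda<0$. Then $g_1<0$, and for $\phi<1$ Eq.~(\ref{test}) is satisfied with $k=0$. An ideal gas now describes the whole branch $S<(1-\phi)/(3|\lambda|)$. Beyond this branch $E''>0$, and no additive dual exists.

The cosmological horizon, which was one of the motivations of ref.~\cite{sp}, behaves differently. Let $r_c$ be such a horizon, surrounding a non-extremal black hole horizon $r_+$. Then $q^2<r_c^2$ and $2mr_c-q^2>2mr_+-q^2>0$. So $\Phi^2<1$ and $1-\lambda S>0$ at $r_c$ as well, and both Eq.~(\ref{E}) and $E''<0$ continue to hold. But $\partial_r\Delta<0$ there, so the physical temperature is $-E'$ and the energy in the first law is $-E$ \cite{gh}. This is strictly convex in $S$. \textit{With its usual positive temperature, the cosmological horizon has no additive dual.}

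The construction is not confined to solutions of the Einstein-Maxwell equations. Take any $h$ in Eq.~(\ref{class}) which is analytic near $S=0$, and let $k$ be large. Then $E'>0$ and $E''<0$ on $(0,1/k)$. Put $v=\sqrt{kS}$, and let $B(v)$ be $b$ divided by its value at $v=1$. As $k\to\infty$, the even function $vB$ tends to $(1+v^2)/2$ uniformly on the complex disc $|v|\leq4$. By Eq.~(\ref{db}), $dB/dv=0$ at $v=1$. We may therefore write $v^2(B^2-1)=(1-v^2)^2D^2/4$, where $D$ is even and analytic and tends uniformly to $1$. Define
\begin{equation}
y=\frac{v}{vB+(1-v^2)D/2},\qquad\text{so that}\qquad y=\frac{1+y^2}{2B}.
\end{equation}
The second relation shows that $y$ is a series in $1/b$ with non-negative coefficients. The first shows that $y$ is odd in $v$, equals $1$ at $v=1$, and tends uniformly to $v$. For large $k$ it can be inverted on $|y|\leq2$, where
\begin{equation}
\frac{kS}{1-kS}=\frac{v^2}{1-v^2}=\frac{y^2}{1-y^2}\Big(1+\sum_{n\geq0}\eta_ny^{2n}\Big)
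\end{equation}
and the sum tends uniformly to zero. By Cauchy's estimates $\sum|\eta_n|<1$ for large $k$. The coefficients $1+\eta_0+\dots+\eta_n$ of the right hand side are then positive, and so $w_n\geq0$ for all $n$. Thus \textit{every family of the form (\ref{class}) has a dual gas on $0<S<1/k$, for all sufficiently large $k$.} This covers small Kerr-Newman-anti-de Sitter black holes with $\Phi^2<1$. It also covers the small horizons of any metric with $f=1-2M/r-V(r^2)$ and $S=\pi r^2$, where $V$ is independent of $M$, analytic at the origin, and $V(0)<1$.

The role of the Komar energy can now be understood. The pressure $p_d$ of the dual system is given by $p_d/T_d=\partial[Ls(U/L)]/\partial L=F$. Since its energy density is $S$,
\begin{equation}
E-2TS=T\,(p_d-S). \label{trace}
\end{equation}
The relation $S=E/2T$ therefore holds exactly when the stress tensor of the dual system is traceless. This is automatic for the massless ideal gas used in ref.~\cite{sp}, but it is not required by the duality. For the Kerr gas, $W=bz$ gives $F-TS=2kSF$. On the other hand $\partial s/\partial k=-SW$ and $k=\Omega^2/\pi$ give $\Omega J=-\Omega\,\partial E/\partial\Omega=2kSF$. Equation (\ref{trace}) is then the Smarr relation $M=2TS+2\Omega J$.

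Finally, we comment on quantum corrections. In refs.~\cite{bs,sp} a term $-\frac32\ln S$ was obtained by adjusting a chemical potential. For the Kerr gas the finite size terms can instead be computed. Take $L=1$ in Eq.~(\ref{kerr}), so that $r^2=8\pi^2\mathcal N/3$ and $E=r/2$. The Hardy-Ramanujan formula $p(\mathcal N)\sim e^{\pi\sqrt{2\mathcal N/3}}/(4\sqrt3\,\mathcal N)$ \cite{hr} gives
\begin{equation}
\ln p(\mathcal N)=\frac r2-2\ln r+O(1),\qquad \ln\sum_{n\leq\mathcal N}p(n)=\frac r2-\ln r+O(1).
\end{equation}
The logarithm depends on the definition of the dual entropy, and it corrects the energy of the horizon rather than its entropy. We therefore make no claim beyond the leading order expressed by Eq.~(\ref{def}).

To summarize, the exchange of energy and entropy extends, with the first law intact, to all non-extremal charged and rotating black holes of the Kerr-Newman family with $\Lambda\geq0$. In general the dispersion relation of the dual gas is constructed from the equation of state, and the content of the result is that this construction gives a genuine quantum system over the entire range of temperatures. In the Kerr case nothing is adjusted except one coupling. Whether this gas is related to the microscopic degrees of freedom of the horizon cannot be decided by thermodynamics alone.

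\begin{thebibliography}{99}

\bibitem{laws} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun. Math. Phys. \textbf{31}, 161 (1973); J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973); S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).

\bibitem{gh} G.~W.~Gibbons and S.~W.~Hawking, Phys. Rev. D \textbf{15}, 2738 (1977).

\bibitem{review} T.~Padmanabhan, Phys. Rep. \textbf{406}, 49 (2005).

\bibitem{dashusain} S.~Das and V.~Husain, hep-th/0303089.

\bibitem{asv} I.~Aref'eva, D.~Stepanenko and I.~Volovich, arXiv:2411.01778.

\bibitem{av} I.~Aref'eva and I.~Volovich, Eur. Phys. J. Plus \textbf{139}, 300 (2024) [arXiv:2304.04695]; Theor. Math. Phys. \textbf{218}, 192 (2024) [arXiv:2305.19827].

\bibitem{bs} C.~Bal\'azs and I.~Szapudi, hep-th/0605190.

\bibitem{sp} S.~Sarkar and T.~Padmanabhan, Entropy \textbf{9}, 100 (2007) [gr-qc/0607042].

\bibitem{paddy04} T.~Padmanabhan, Class. Quantum Grav. \textbf{21}, 4485 (2004) [gr-qc/0308070].

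\bibitem{paddy09} T.~Padmanabhan, arXiv:0912.3165.

\bibitem{bm} R.~Banerjee and B.~R.~Majhi, arXiv:1003.2312.

\bibitem{ms} S.~K.~Modak and S.~Samanta, arXiv:1006.3445.

\bibitem{davies} P.~C.~W.~Davies, Proc. R. Soc. Lond. A \textbf{353}, 499 (1977).

\bibitem{zam} A.~B.~Zamolodchikov, hep-th/0401146.

\bibitem{sz} F.~A.~Smirnov and A.~B.~Zamolodchikov, Nucl. Phys. B \textbf{915}, 363 (2017).

\bibitem{cnst} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, JHEP \textbf{10}, 112 (2016).

\bibitem{frolov} S.~Frolov, arXiv:1905.07946, Sec.~2.2.

\bibitem{cd} J.~Cardy and B.~Doyon, arXiv:2010.15733.

\bibitem{jiang} Y.~Jiang, arXiv:2011.00637.

\bibitem{mmv} L.~McGough, M.~Mezei and H.~Verlinde, arXiv:1611.03470.

\bibitem{chen} N.-X.~Chen, Phys. Rev. Lett. \textbf{64}, 1193 (1990).

\bibitem{widder} D.~V.~Widder, \textit{The Laplace Transform} (Princeton University Press, 1941), Ch.~II, Sec.~5.

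\bibitem{cck} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, Class. Quantum Grav. \textbf{17}, 399 (2000).

\bibitem{sekiwa} Y.~Sekiwa, Phys. Rev. D \textbf{73}, 084009 (2006).

\bibitem{hajian} K.~Hajian, arXiv:1602.05575.

\bibitem{hr} G.~H.~Hardy and S.~Ramanujan, Proc. London Math. Soc. (2) \textbf{17}, 75 (1918).

\end{thebibliography}

\end{document}
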